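\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathfrak{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sq}{A^{(2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary: 11E25, 11E12. Secondary: 11E16, 11R58}

\title[Representations of binary quadratic forms]{The Optimal Degree Bound for Representations of Definite Binary Quadratic Forms over $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

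\begin{abstract}
We show that, for every odd $q$, a definite binary quadratic form over $\F_q[t]$ is determined by its values of degree at most its second successive minimum, and that no smaller degree suffices for any form. This replaces the bound $3m-2$ of Bureau and Morales, where $m$ is the degree of the discriminant, by the optimal bound $m$. We solve the same problem for even $q$, where there are explicit exceptions. For odd $q$ and $m\ge1$, we also extend the bound $m$ to indefinite forms, apart from finitely many possible cases.
\end{abstract}

\maketitle

\section{Introduction}

How many values of a binary quadratic form over $\F_q[t]$ must one know in order to recognize its equivalence class? For definite forms, this paper gives the exact answer in terms of the degrees of the values.

Over $\Z$, a theorem of Delone and Watson \cite{Wa} says that a positive definite binary form is determined by its whole representation set, except for the multiples of the pair $X^2+XY+Y^2$, $X^2+3Y^2$. The subject goes back to Schering \cite{Sch}. Indefinite forms were treated by Li and by Fouvry and Koymans; see \cite{FK} for the results and the history.

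Over $\F_q[t]$, the best result known to us is that of Bureau and Morales \cite[Theorem 4.2]{BM}. For odd $q>3$, two definite binary forms with the same values up to degree $3m-2$ are equivalent, $m$ being the larger of the degrees of their discriminants. Their proof recovers the discriminant by a local argument, which is responsible for the bound $3m-2$. They then show that, among forms with given discriminant and successive minima $(\mu_1,\mu_2)$, the values up to degree $\mu_2$ suffice \cite[Theorem 4.1]{BM}.

Our main result is that, for every odd $q$, the values of a definite form $Q$ up to degree $\mu_2(Q)$ distinguish it from all inequivalent definite binary forms (Theorem \ref{main}). No smaller degree has this property, whatever the form. Since $\mu_1+\mu_2=\deg\disc(Q)$, the bound $3m-2$ can be replaced by $m$, and this is optimal for every $q$ and every $m\ge1$ (Proposition \ref{sharp}). The proof does not determine the discriminant first. It reads the coefficients of the form from sums and differences of its values.

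In Section \ref{S:two} we treat even $q$. Here the Delone--Watson pair has an analogue, a family of $q+1$ inequivalent forms with the same representation set. Apart from the multiples of this family, the bound $\mu_2$ remains valid for $q\ge8$. For $q=2$ and $q=4$ we list the pairs for which it fails, and show that degree $\mu_2+2$ separates them (Theorem \ref{even}).

Finally, in Section \ref{S:indef}, we drop definiteness for odd $q$. The bound $m$ holds for all forms of nonzero discriminant as soon as $q^m$ exceeds an absolute constant (Theorem \ref{indef}). This part uses Weil's Riemann Hypothesis and a sieve. We do not compute the constant, and we do not claim that $m$ is optimal for indefinite forms.

\section{Notation and terminology}

We use the following notation.

\begin{itemize}
\item[$k$ :] The finite field $\F_q$, of any characteristic.
\item[$A$ :] The ring $k[t]$. We put $K=k(t)$ and $K_\infty=k((1/t))$.
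\item[$A_r$ :] The space of polynomials of degree $\le r$, where $\deg 0=-\infty$.
\item[$\Sq$ :] The set of squares of $A$.
\item[$\delta$ :] A fixed element of $k$: a non-square if $q$ is odd, and of absolute trace $\Tr\delta=1$ if $q$ is even.
\item[$N$ :] The norm form of $\F_{q^2}/k$, namely $X^2-\delta Y^2$ if $q$ is odd and $X^2+XY+\delta Y^2$ if $q$ is even.
\end{itemize}

All forms are binary. In order to include even $q$, we write
\[
Q=[a,b,c]=aX^2+bXY+cY^2,\qquad \disc(Q)=b^2-4ac.
\]
Forms over $A$ are {\em equivalent}, written $Q\cong Q'$, if they lie in the same $\GL_2(A)$-orbit. The {\em representation set} is $V(Q)=Q(A^2)$, and $V_n(Q)$ is the set of its elements of degree $\le n$. A form is {\em definite} if it is anisotropic over $K_\infty$. It is of {\em constant type} if it is equivalent to $eN$ with $0\ne e\in A$. Recall that every anisotropic binary form over $k$ is equivalent to $N$, which takes each nonzero value $q+1$ times.

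We call a definite form $[a,b,c]$ {\em reduced} if $\mu_1=\deg a$ and $\mu_2=\deg c$ satisfy $\mu_1\le\mu_2$ and
\begin{equation}\label{E:deg}
\deg Q(x,y)=\max\{2\deg x+\mu_1,\ 2\deg y+\mu_2\}\qquad(x,y\in A).
\end{equation}
By \eqref{E:deg}, the {\em successive minima} $\mu_1,\mu_2$ are invariants of the class.

Every definite form is equivalent to a reduced one, in which $a$ is any prescribed nonzero value of least degree. For odd $q$ see \cite{Ge}; the following standard argument works for all $q$. Take $a=Q(1,0)$ and write $Q=a(X+\theta Y)(X+\bar\theta Y)$. The degree extends uniquely to the quadratic extension $K_\infty(\theta)$, so $\deg Q(x,y)=\deg a+2\deg(x+\theta y)$. Translate $\theta$ by an element of $A$ so that $\deg c$ is minimal. As $\deg\theta\ge0$, we then have $\deg(\xi+\theta)\ge\deg\theta$ for all $\xi\in K_\infty$, which gives \eqref{E:deg}.

To a reduced form $Q$ we attach
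\[
s=\mu_2-\mu_1,\qquad r=\lfloor s/2\rfloor,\qquad F=Q/a=X^2+\beta XY+\gamma Y^2,
\]
\[
T=a^{-1}V_{\mu_2}(Q)=\{F(x,y):x\in A_r,\ y\in k\}.
\]
Thus $\deg\gamma=s$ and $\deg\beta=\deg(\theta+\bar\theta)\le r$. For $x\in A_r$ and $y\in k^\times$, the substitution
\begin{equation}\label{E:sub}
F(X+xY,yY)=X^2+(2x+\beta y)XY+F(x,y)Y^2
\end{equation}
preserves reducedness. For odd $q$ we use it to arrange $\deg\beta<0$, and it follows that $\deg\disc(Q)=\mu_1+\mu_2$.

If $s=2r$, the coefficient of $t^{2r}$ in $F(x,y)\in T$ is an anisotropic form in $(x_r,y)$, where $x_r$ is the coefficient of $t^r$ in $x$. We call it the {\em leading form}. For even $q$, its anisotropy forces $\deg\beta=r$. Objects attached to a second form $Q'$ carry a prime.

\section{Successive minima}

The first lemma is a variant of \cite[Lemmas 3.1 and 3.2]{BM}.

\begin{lem}\label{minima}
Let $Q$ be reduced, and not of constant type if $q$ is even. Then $\mu_2$ is the least $n$ such that $V_n(Q)\not\subset a\Sq$.
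\end{lem}

\begin{proof}
By \eqref{E:deg}, $V_{\mu_2-1}(Q)\subset a\Sq$. Suppose that $T\subset\Sq$. Then $s=\deg\gamma$ is even. So is $q$, since otherwise the leading form represents a non-square. If $s>0$, then $\beta=F(1,1)+F(0,1)+1$ and $t\beta=F(t,1)+F(0,1)+t^2$ are both nonzero squares, which is absurd. If $s=0$, then $T\subset k$ and $Q$ is of constant type.
\end{proof}

\begin{cor}\label{setup}
Let $Q$ and $Q'$ be definite, and neither of constant type if $q$ is even. Suppose that $V_{\mu_2}(Q)=V_{\mu_2}(Q')$, where $\mu_2=\mu_2(Q)$. Then the forms have the same successive minima, and they can be taken reduced with $a=a'$ and $T=T'$. If $s$ is odd, we can also arrange, by rescaling $Y$, that
\begin{equation}\label{E:odd}
\{F(x,1):x\in A_r\}=\{F'(x,1):x\in A_r\}.
\end{equation}
\end{cor}

\begin{proof}
The forms have the same nonzero values of least degree, so we can take $a=a'$. Lemma \ref{minima} then gives $\mu_2'=\mu_2$. If $s$ is odd, the elements of $T$ of degree $s$ are the $F(x,y)$ with $y\neq0$, and their leading coefficient is that of $\gamma y^2$. Hence we can rescale so that $\gamma$ and $\gamma'$ have the same leading coefficient. Both sides of \eqref{E:odd} then consist of the elements of $T$ of degree $s$ with that leading coefficient.
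\end{proof}

\begin{prop}\label{sharp}
For every definite $Q$ there are infinitely many classes of definite forms $Q'$ with $V_{\mu_2(Q)-1}(Q')=V_{\mu_2(Q)-1}(Q)$. For every odd $q$ and $m\ge1$, there are inequivalent definite forms with discriminants of degree $m$ and the same set $V_{m-1}$.
\end{prop}

\begin{proof}
By \eqref{E:deg}, for reduced $Q$ we can take the forms $Q(X,t^iY)$. For the second statement, take $X^2-\delta t^mY^2$ and $X^2-(\delta t^m+1)Y^2$.
\end{proof}

\section{Forms with the same values up to the second minimum}

In this section $q$ is odd, and reduced forms satisfy $\deg\beta<0$.

\begin{lem}\label{three}
Suppose that $\beta\ne0$ and that $F(x_i,1)=F'(x_i',1)$ for three distinct $x_i\in k$ and some $x_i'\in A$. Then $\beta'=\pm\beta$ and $\gamma'=\gamma$.
\end{lem}

\begin{proof}
For $i\ne j$, subtraction gives
\begin{equation}\label{E:diff}
(x_i-x_j)(x_i+x_j+\beta)=(x_i'-x_j')(x_i'+x_j'+\beta').
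\end{equation}
The left side is nonzero of degree $\le0$. So the $x_i'$ are distinct, and $x_i',x_j'$ are constants whenever $x_i'+x_j'\ne0$. At most one of the three sums vanishes, so all the $x_i'$ are constants.

The terms of negative degree in \eqref{E:diff} now give $\beta=\lambda\beta'$ and $x_i'=\lambda x_i+\nu$, with $\lambda,\nu\in k$. The constant terms show that $(\lambda X+\nu)^2-X^2$ takes the same value at the three $x_i$. Hence $\lambda=\pm1$ and $\nu=0$, and then $\gamma=\gamma'$.
\end{proof}

\begin{lem}\label{equal}
Let $Q$ and $Q'$ be reduced, with all four minima equal to $n$. If $Q(k^2)=Q'(k^2)$, then $Q\cong Q'$.
\end{lem}

\begin{proof}
The coefficients of either form span the same $k$-space as $Q(k^2)$. Suppose first that one of the forms can be diagonalized by $\GL_2(k)$, say $Q=aX^2+cY^2$. If $c\in ka$, both forms are equivalent to $aN$. Otherwise $Q'=a\varphi_1+c\varphi_2$, where the $\varphi_i$ are forms over $k$ all of whose values are squares. A nondegenerate binary form over $k$ represents $\delta$, so $\varphi_i=l_i^2$ with $l_i$ linear. The $l_i$ are independent because $Q'$ is anisotropic. Thus $Q'\cong Q$.

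Suppose now that neither form can be so diagonalized. If $Q(v)=Q(w)$ with $v,w\in k^2$ and $w\ne\pm v$, then $v+w,v-w$ is an orthogonal basis. Hence each form takes each of its nonzero values on $k^2$ exactly twice. Identify $k^2$ with $\F_{q^2}$ so that the coefficient of $t^n$ in $Q(z)$ is $z\bar z$. Then
\[
Q(z)=hz\bar z+\omega z^2+\bar\omega\bar z^2,\qquad h\in A,\quad\omega\in\F_{q^2}[t].
\]
Do the same for $Q'$. Since $q+1>2$,
\[
\sum_{z\ne0}\frac{Q(z)}{z\bar z}=-h,\qquad
\sum_{z\ne0}\Bigl(\frac{Q(z)}{z\bar z}\Bigr)^2=-h^2-2\omega\bar\omega .
\]
As $z\bar z$ is the leading coefficient of $Q(z)$, these sums are the same for both forms. So $h=h'$ and $\omega\bar\omega=\omega'\bar\omega'$. Finally, $Q(1)=Q'(u)$ for some $u$ of norm $1$, and replacing $Q'(z)$ by $Q'(uz)$ we may assume $u=1$. Then $\omega$ and $\omega'$ also have the same trace. Hence $\omega'\in\{\omega,\bar\omega\}$, that is, $Q'(z)$ is $Q(z)$ or $Q(\bar z)$.
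\end{proof}

\begin{thm}\label{main}
Let $q$ be odd, let $Q$ and $Q'$ be definite binary forms over $A$, and let $\mu_2=\mu_2(Q)$. If $V_{\mu_2}(Q)=V_{\mu_2}(Q')$, then $Q$ and $Q'$ are equivalent. In particular, they are equivalent if $V_m(Q)=V_m(Q')$ for some $m\ge\deg\disc(Q)$.
\end{thm}

\begin{proof}
Take the forms as in Corollary \ref{setup}. By Lemma \ref{equal}, we may assume $s>0$. If $s$ is even, rescale $Y$ so that both leading forms are $x_r^2-\delta y^2$.

\medskip
\textbf{1}. Suppose that $s$ is odd. If $\beta$ or $\beta'$ is nonzero, we conclude by \eqref{E:odd} and Lemma \ref{three}. Otherwise \eqref{E:odd} reads $\Sigma+\gamma=\Sigma+\gamma'$, where $\Sigma=\{x^2:x\in A_r\}$. Since $|\Sigma|=(q^{r+1}+1)/2$ is prime to $q$, summing the elements of both sides gives $\gamma=\gamma'$.

\medskip
\textbf{2}. Suppose that $s=2r$, that $q\ge5$, and that $\beta,\beta'$ are not both zero, say $\beta\ne0$. We count points on a conic, as in the proof of \cite[Theorem 4.1]{BM}. The $q$ values $F(x,1)$ with $x\in k$ are distinct, and their differences have degree $\le0$. Write each of them as $F'(x',y')$. Then $(x_r',y')$ lies on the conic $X^2-\delta Y^2=-\delta$, whose points are $\pm(0,1)$ and $(q-1)/2$ pairs of opposite points with $X\ne0$.

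A pair with $X\neq0$ arises from at most one $x$. Otherwise, after a change of sign, two of our values would differ by $(x'-x'')(x'+x''+\beta'y')$ with $x_r'=x_r''\ne0$, which has degree $\ge r>0$. So at least $(q+1)/2\ge3$ of the values are of the form $F'(x',1)$, and Lemma \ref{three} applies.

\medskip
\textbf{3}. Suppose that $s=2r$, $q\ge5$ and $\beta=\beta'=0$. Assume that the forms are inequivalent, so that $w=\gamma'y^2-\gamma$ is nonzero for all $y\in k$. There are $(q+1)/2$ such elements $w$. For every $x\in A_r$, one of the equations
\[
(x-x')(x+x')=w
\]
has a solution $x'\in A_r$. View a nonzero $w\in A_{2r}$ as a homogeneous polynomial of degree $2r$. A factor of degree $r$ is determined up to a scalar by a choice of $r$ of its $2r$ projective zeros. So each equation has at most $(q-1)\binom{2r}{r}$ solutions $(x,x')\in A_r^2$. Since $\binom{2r}{r}\le2^{2r-1}$, we get $q^{r+1}\le(q^2-1)4^{r-1}$, which is false.

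\medskip
\textbf{4}. Suppose that $s=2r$ and $q=3$. The leading form is $x_r^2+y^2$, so the elements of $T$ with leading term $-t^{2r}$ are the $F(x,1)$ with $\deg x=r$. The difference
\[
F(x,1)-F(z,1)=(x-z)(x+z+\beta)
\]
of two of them has degree $<r$ if and only if $z=\pm x$. Therefore $T$ determines the collection of sets $\{x^2+\gamma\pm\beta x\}$ with $\deg x=r$. Taking their midpoints gives $\Sigma+\gamma=\Sigma+\gamma'$, where now $\Sigma=\{x^2:\deg x=r\}$.

Thus $g=\gamma-\gamma'$ is a polynomial of degree $<2r$ with $\Sigma+g=\Sigma$. Evaluation at $\alpha\in\F_{3^r}$ maps $\Sigma$ onto the set of squares of $\F_3(\alpha)$. This set has cardinality prime to $3$, so no nonzero translation preserves it. Hence $g(\alpha)=0$. As $3^r>2r$, we get $\gamma=\gamma'$. Comparing the sets with midpoint $t^{2r}+\gamma$ now gives $\beta'=\pm\beta$.
\end{proof}

\section{The case of characteristic two}\label{S:two}

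In this section $q$ is even, and $\partial$ denotes $d/dt$. For nonzero $e\in A$, let $\cW_e$ be the set of forms equivalent to one of
\[
eN(X,Y),\qquad eN(X,(t+\lambda)Y)\quad(\lambda\in k).
\]

\begin{lem}\label{watson}
These $q+1$ forms are pairwise inequivalent and have the same representation set.
\end{lem}

\begin{proof}
Their discriminants are not proportional. View $N(x,y)$ as the norm of $z=x+\theta y\in\F_{q^2}[t]$. Since $\F_{q^2}^\times$ is the product of $k^\times$ and the group of elements of norm $1$, we can multiply $z$ by an element of that group so that $z(\lambda)\in k$. Then $t+\lambda$ divides $y$.
\end{proof}

Over $\F_2$, put $\pi=t^2+t+1$, $\pi_1=t^3+t^2+1$ and $\pi_2=t^3+t+1$. We call the following pairs of reduced forms {\em exceptional}; here $e\neq0$.
\begin{itemize}
\item[(E1)] $q\in\{2,4\}$: the forms $bN+fY^2$ and $(b+\kappa f)N+\kappa^2fY^2$, where $\kappa$ generates $k^\times$ and $0\le\deg f<\deg b$.
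\item[(E2)] $q=2$: the forms $[e\pi,e\pi_1,c]$ and $[e\pi,e\pi_2,c]$, where $\deg c-\deg e\in\{4,5\}$.
\item[(E3)] $q=2$: the forms $e[1,t,t^2+t]$ and $e[1,t+1,t^2+t]$.
\end{itemize}
The two forms of a pair are inequivalent, as their discriminants show.

For $\beta\in K$, the set $W_r(\beta)=\{x^2+\beta x:x\in A_r\}$ is an additive group. Given $\beta\ne\beta'$, put
\[
\ep=\beta+\beta',\qquad\psi(u)=u(u+\beta')/\ep,\qquad U=\{u\in A_r:\psi(u)\in A_r\}.
\]
The map $\psi$ is additive, and exchanging $\beta$ and $\beta'$ replaces it by $\psi+\id$. The equation $x^2+\beta x=x'^2+\beta'x'$ is equivalent to $x=\psi(x+x')$. Hence
\begin{equation}\label{E:psi}
\{x\in A_r:x^2+\beta x\in W_r(\beta')\}=\psi(U).
\end{equation}

\begin{lem}\label{groups}
Let $\beta\ne\beta'$ and $r\ge0$. Then $W_r(\beta)=W_r(\beta')$ if and only if $q=2$, $r=1$ and $\{\beta,\beta'\}=\{\pi_1/\pi,\pi_2/\pi\}$.
\end{lem}

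\begin{proof}
By \eqref{E:psi}, equality holds if and only if both $\psi$ and $\psi+\id$ permute $A_r$. Assume that they do.

Let $q>2$ and $\lambda\in k\setminus\F_2$. The identity $\psi(\lambda u)+\lambda\psi(u)=(\lambda^2+\lambda)u^2/\ep$ shows that $1/\ep$ and $t^{2r}/\ep$ lie in $A_r$. So $r=0$ and $\ep\in k$, whence $\beta'=1+\ep\psi(1)$ and $\beta$ are constants. They are killed by $\psi$ and $\psi+\id$ respectively, so both vanish, a contradiction.

Let $q=2$. Clearly $r\ne0$. With $\sigma=(t^2+t)/\ep$, we have
\[
\psi(tu)+t\psi(u)=\sigma u^2,\qquad\psi(\pi)=(\psi(1)+\sigma)\pi .
\]
Taking $u=1$ and $u=t^{r-1}$ gives $\sigma\in A$ and $\deg\sigma\le3-r$. If $r=3$, then $\sigma=1$ and $\deg\psi(1)\le1$. So $\beta'=1+(t^2+t)\psi(1)$ is a nonzero element of $A_3$ killed by $\psi$, which is impossible. If $r=2$, then $\psi(\pi)\in\{0,\pi\}$, which is also impossible.

If $r=1$, then $\psi$ and $\psi+\id$ are the two cyclic permutations of $\{1,t,t+1\}$. We may assume $\psi(1)=t$ and $\psi(t)=t+1$. Then $\sigma=\pi$, $\beta'=\pi_2/\pi$ and $\beta=\pi_1/\pi$. Conversely, for these elements,
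\begin{equation}\label{E:W1}
\pi W_1(\beta)=\pi W_1(\beta')=\{0,\ t^2+t,\ t^3+t,\ t^3+t^2\}.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{index}
If $q\ge4$, $\beta\ne\beta'$ and $\deg\beta=\deg\beta'=r\ge1$, then $|\psi(U)|\le q^r$.
\end{lem}

\begin{proof}
Otherwise $|U|\ge2q^r$, so $|U\cap k|\ge2$ and $|U\cap A_1|\ge2q\ge8$. Fix $\kappa\in U\cap k^\times$. Since
\[
\psi(u)=u\psi(\kappa)/\kappa+u(u+\kappa)/\ep,
\]
the numerator $\ep_0$ of $\ep$ divides $u(u+\kappa)$ for all $u\in U$. The two factors are coprime, so $\deg\ep_0\ge2$ would allow at most four such $u$ in $A_1$. Thus $i=\deg\ep\le\deg\ep_0\le1$. Also $i\ge0$, because $\deg\psi(\kappa)=r-i$.

For $u\in U$, one of $u$ and $u+\beta'$ has degree $r$, so the other has degree $\le i$. Hence $2q^r\le|U|\le2|U\cap A_i|$. If $i=1$, then $\ep$ is a linear polynomial, so $|U\cap A_1|\le2q$ and $r=1$. If $i=0$, then $r=1$ and $k\subset U$, so $\ep_0$ and $\ep$ are constants. In both cases $r=1$, $|U|\le2q$ and $\ep\in A$. Then $\beta'=\kappa+\ep\psi(\kappa)/\kappa$ is a nonzero element of $A_1$ killed by $\psi$. So $|\psi(U)|\le q$, a contradiction.
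\end{proof}

When $s=2r>0$, put $Z_0=\{x\in A_r:F(x,1)\in\Sq\}$. We call $F$ {\em special} if $|Z_0|=q^r$.

\begin{lem}\label{special}
We always have $|Z_0|\le q^r$. If $F$ is special, then $\partial T$ is a line over $k$, and $\partial F(x,1)\ne0$ for $x\in A_r\setminus Z_0$. If $F$ and $F'$ are special and $T=T'$, then either $\beta'\in k\beta$, or $r=1$ and $\beta,\beta'\in A$.
\end{lem}

\begin{proof}
We may assume $Z_0\ne\emptyset$ and, by \eqref{E:sub}, $\gamma\in\Sq$. Then $Z_0=\{x\in A_r:\beta x\in\Sq\}$ is a $k$-space whose nonzero elements have a common square-free part $l$. So
\[
\dim Z_0\le\lfloor(r-\deg l)/2\rfloor+1\le r.
\]
If $\dim Z_0=r$, then either $r=2$ and $\beta\in\Sq$, or $r=1$ and $\beta=h^2/l$ with $h,l$ polynomials of degree $1$. As $\partial F(x,y)=y\,\partial(\beta x)$, we get $\partial T=k\beta$ in the first case and $\partial T=k(h/l)^2$ in the second. The kernel of $x\mapsto\partial(\beta x)$ on $A_r$ is then the hyperplane $Z_0$. The last statement follows, since a nonconstant $h/l$ determines $h$ and $l$ up to scalars.
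\end{proof}

\begin{prop}\label{classify}
Let $Q$ and $Q'$ be inequivalent definite forms, neither of constant type, and let $\mu_2=\mu_2(Q)$. Then $V_{\mu_2}(Q)=V_{\mu_2}(Q')$ if and only if the forms lie in a common $\cW_e$ or, up to equivalence and order, form an exceptional pair.
\end{prop}

\begin{proof}
Sufficiency follows from Lemma \ref{watson} for $\cW_e$, from \eqref{E:W1} for (E2), and from Case 4 below for (E1). In (E3), both forms have $T=\{0,1,t^2,t^2+1,t^2+t\}$. For necessity, take the forms as in Corollary \ref{setup}.

\medskip
\textbf{1}. Suppose that $s$ is odd. By \eqref{E:odd} and \eqref{E:sub}, we may assume $\gamma=\gamma'$, and then $W_r(\beta)=W_r(\beta')$. Lemma \ref{groups} gives (E2).

\medskip
\textbf{2}. Suppose that $s=2r>0$ and $q\ge4$. The $q$ sets
\[
Z_\lambda=\{x\in A_r:F(x,1)\in\lambda^2\gamma'+W_r(\lambda\beta')\}\qquad(\lambda\in k)
\]
cover $A_r$, and for $\lambda=0$ this is the set $Z_0$ defined above. If $\lambda\beta'=\beta$, then $Z_\lambda$ is empty, since otherwise \eqref{E:sub} gives $Q\cong Q'$. For all other $\lambda$, we have $|Z_\lambda|\le q^r$ by \eqref{E:psi} and Lemmas \ref{index} and \ref{special}. So the $Z_\lambda$ are disjoint, each of cardinality $q^r$. In particular $\beta'\notin k\beta$ and $F$ is special. By symmetry $F'$ is special, so $r=1$ and $\beta,\beta'\in A$.

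By \eqref{E:sub} we may assume $\gamma'=g^2$ with $g\in A$ linear. For $\lambda\in k\setminus\F_2$, consider
\[
v=F'(\lambda g,1)=F'(g,\lambda)=(\lambda+1)^2g^2+\lambda\beta'g .
\]
If $v=F(x,y)$ with $y\in k^\times$, then $x/y\in Z_{1/y}\cap Z_{\lambda/y}$, which is empty. So $v$ is a square, and therefore $g\in k\beta'$. Thus $F'=X^2+\beta'XY+\delta'\beta'^2Y^2$ with $\delta'\in k$, and $\Tr\delta'=1$ by definiteness. It follows that $F'\cong N(X,\beta'Y)$ and $Q'\in\cW_a$. By symmetry $Q\in\cW_a$.

\medskip
\textbf{3}. Suppose that $s=2r>0$ and $q=2$. The set $P=T\setminus\Sq$ is nonempty by Lemma \ref{minima}. By \eqref{E:sub} we may assume $\gamma=\gamma'\in P$, so $\beta\ne\beta'$. If $F$ is not special, then $P$ consists of more than half of the affine $\F_2$-space $\gamma+W_r(\beta)$, and so spans it affinely. Hence, if neither form is special, $W_r(\beta)=W_r(\beta')$ and we obtain (E2).

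Suppose then that $F$ is special. By Lemma \ref{special}, $P$ is an affine space on which $\partial$ is constant. If $F'$ were not special, we would get $P=\gamma'+W_r(\beta')$, so $\partial\beta'=\partial(t\beta')=0$ and $\beta'=0$. Thus $F'$ is special, $r=1$ and $\{\beta,\beta'\}=\{t,t+1\}$. Since $Z_0\neq\emptyset$, the non-square $\gamma$ is a polynomial, hence equal to $\pi$ or $t^2+t$. In the first case both forms lie in $\cW_a$. The second case is (E3).

\medskip
\textbf{4}. Suppose that $s=0$. The coefficients of $Q$ and of $Q'$ span the same $k$-space, of dimension $2$ or $3$.

Let the dimension be $3$. If $q=2$, a form is determined by its values at the three nonzero vectors of $k^2$, which $\GL_2(k)$ permutes arbitrarily. So $Q\cong Q'$. If $q\ge4$, write $Q'=a\varphi_1+b\varphi_2+c\varphi_3$ with linearly independent forms $\varphi_i$ over $k$. The quartic $\varphi_2^2-\varphi_1\varphi_3$ vanishes at $q+1>4$ projective points, so it is zero. By unique factorization, $(\varphi_1,\varphi_2,\varphi_3)=(l_1^2,l_1l_2,l_2^2)$ with independent linear forms $l_i$, and again $Q\cong Q'$.

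So the dimension is $2$. Choose coordinates in which the coefficient of $t^{\mu_2}$ in $Q$ is $N$. Then $b$ is monic, and $Q-bN$ is diagonal with proportional coefficients of degree $<\mu_2$. It is thus a multiple of the square of a linear form over $k$. The orthogonal group of $N$ is transitive on lines, as in Lemma \ref{watson}. So we may assume $Q=bN+fY^2$ with $0\le\deg f<\deg b$, and likewise $Q'=b'N+f'Y^2$. The set $V_{\mu_2}(Q)$ is stable under $k^\times$, and its monic elements form the set $b+fS$, where
\[
S=\{y^2/N(x,y):(x,y)\in k^2\setminus\{0\}\}=\{0\}\cup\{1/z:\Tr z=1\}.
\]
Thus $V_{\mu_2}(Q)=V_{\mu_2}(Q')$ if and only if $b'=b+\kappa f$ and $f'=\rho f$, with $\kappa\in k$, $\rho\in k^\times$ and $\kappa+\rho S=S$.

For $q=2$ we have $S=k$, and for $q=4$ we have $S=k\setminus\{1\}$. In both cases the solutions $(\kappa,\rho)\ne(0,1)$ give exactly (E1). For $q=2j\ge8$, the monic polynomial with set of roots $S$ is
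\[
H(Z)=Z^{j+1}+\sum_{1\le 2^i\le j}Z^{j+1-2^i}=Z^{j+1}+Z^j+Z^{j-1}+Z^{j-3}+\cdots .
\]
In the identity $H(\kappa+\rho Z)=\rho^{j+1}H(Z)$, the coefficients of $Z^{j-1}$ give $\rho=1$, and those of $Z^j$ give $\kappa=0$. So no inequivalent pair arises.
\end{proof}

\begin{lem}\label{separate}
The forms of an exceptional pair have different sets $V_{\mu_2+2}$.
\end{lem}

\begin{proof}
Suppose that these sets agree.

(E1). We may assume $\gcd(b,f)=1$. If $\deg b=1$, then after scaling and changing the variable $t$, we have $b=t$ and $f=1$. The value $Q(1,1+t/\kappa)$ has degree $3$ and is congruent to $\kappa$ modulo $(t+\kappa)^2$. But for $v=Q'(x,y)$ we have $(\partial v)(\kappa)=N(x(\kappa),y(\kappa))$, so $(\partial v)(\kappa)=0$ forces $v(\kappa)=0$. This is a contradiction.

Let $\deg b\ge2$ and $b'=b+\kappa f$. Let $g$ be any irreducible quadratic polynomial with $\partial g=1$. Write $g=N(x,y)$ and $Q(x,y)=Q'(x',y')$, with $x,y,x',y'\in A_1$, and put $g'=N(x',y')$. Then $b(g+g')=f(\kappa g'+(y+\kappa y')^2)$. So for some $\tau\in A$,
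\[
g'=g+\tau f,\qquad\tau b=\kappa g'+(y+\kappa y')^2,\qquad\tau b'=\kappa g+(y+\kappa y')^2 .
\]
The last equation gives $\deg b'=2$, $\tau\in k^\times$ and $\tau\,\partial b'=\kappa$. So $\tau$ does not depend on $g$, and $\partial b'\ne0$. The shape of (E1) is symmetric in the two forms, so $\partial b\ne0$ as well. Hence the norm $g'$ is not a square, and therefore has no root in $k$. Now choose $\alpha\in k$ with $\lambda=\tau f(\alpha)\ne0$, and take
\[
g=(\delta/\lambda)(t+\alpha)^2+(t+\alpha)+\lambda .
\]
This polynomial is irreducible, but $g'(\alpha)=0$, a contradiction.

(E2). Here $\beta=\pi_1/\pi$ and $\beta'=\pi_2/\pi$. Each of the four values $F(x,1)$ with $\deg x=2$ has degree $4\le s+2$, so it equals some $F'(x',y')$ with $x'\in A_2$ and $y'\in A_1$. If $y'=1$ occurred, \eqref{E:W1} would give $W_2(\beta)\subset W_2(\beta')$. As $|W_2(\beta)|=8$, this would contradict Lemma \ref{groups}. So two of the values share the same $y'\in\{0,t,t+1\}$. Adding them, we find that $z(\pi z+y'\pi_2)$ is a nonzero element of \eqref{E:W1} for some $z\in A_2$. However, the only nonzero polynomial of degree $\le3$ of this shape is $\pi$ for $y'=0$, $(t+1)\pi$ for $y'=t$, and $t^2$ for $y'=t+1$. (In the last two cases $z$ must be the quotient of $y'\pi_2$ by $\pi$.) None of these lies in \eqref{E:W1}.

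(E3). The value $v=F(t,t+1)=t^4+t^2+t$ satisfies $v(1)=(\partial v)(1)=1$. For $v=F'(x,y)$, these two numbers are $x(1)^2$ and $x(1)y(1)+y(1)^2$, which cannot both be $1$.
\end{proof}

\begin{thm}\label{even}
Let $q$ be even, let $Q$ and $Q'$ be definite binary forms over $A$, and let $\mu_2=\mu_2(Q)$. Then $V_{\mu_2+2}(Q)=V_{\mu_2+2}(Q')$ if and only if the forms are equivalent or lie in a common $\cW_e$. The same holds with $\mu_2$ in place of $\mu_2+2$, unless $Q$ is of constant type, or $q\le4$ and $Q$ is equivalent to a member of an exceptional pair.
\end{thm}

\begin{proof}
Replace any form of constant type $eN$ by $eN(X,tY)$. This preserves its representation set and raises its second minimum by $2$. The new form is not equivalent to a member of an exceptional pair: it has $s=2$, unlike (E1); it has $T\subset A$, unlike (E2); and for $q=2$ it has $\pi\in T$, unlike (E3). Now apply Lemma \ref{watson}, Proposition \ref{classify} and Lemma \ref{separate}.
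\end{proof}

\noindent\textbf{Remark.} For the pairs (E1) we have $V_{\mu_2+1}=V_{\mu_2}$, so $\mu_2+2$ is optimal for them. For even $q$ there is no bound in terms of the discriminant, since the forms $[1,1,t^{2i+1}]$ are all definite of discriminant $1$.

\section{The indefinite case}\label{S:indef}

In this section $q$ is odd, all discriminants are nonzero, and all implied constants are absolute. A form of discriminant $d$ is {\em indefinite} if $\sqrt d\in K_\infty$, and we then write $\deg d=2n$.

We use Weil's Riemann Hypothesis in the following form \cite[Chapter 9]{Ro}. Let $\chi$ be a ray class character of finite order of a function field of genus $g$ with constant field $k$, and suppose that $\chi$ does not factor through the degree. Then its $L$-function is a polynomial in $q^{-s}$ of degree $2g-2+\deg(\mathrm{cond}\,\chi)$, whose inverse roots have absolute value $\sqrt q$.

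The first lemma belongs to Artin's reduction theory \cite{Ar}.

\begin{lem}\label{small}
An indefinite form is equivalent to one whose coefficients have degree $\le n$.
\end{lem}

\begin{proof}
If $d$ is a square in $K$, the form is equivalent to $[a,b,0]$ with $b^2=d$, and we reduce $a$ modulo $b$. Otherwise, let $a$ be a nonzero value of least degree. Arranging $\deg b<\deg a\le\deg c$ shows that $\deg a\le n$. Now change $b$ modulo $a$ so that $\deg(b-\sqrt d)<\deg a$. Then $\deg b=n$, and $4ac=(b-\sqrt d)(b+\sqrt d)$ gives $\deg c<n$.
\end{proof}

\begin{prop}\label{disc}
Let $Q$ and $Q'$ be primitive and not both definite, with discriminants $d,d'$ of degree $\le M$. If $V_M(Q)=V_M(Q')$ and $q^M$ is sufficiently large, then $d'\in k^{\times2}d$.
\end{prop}

\begin{proof}
Suppose first that $dd'$ is not a square in $K$. We can label the forms so that $Q$ is indefinite and $d'$ is not a square. Let $i$ be the largest odd integer $\le\lceil M/2\rceil$, so that $i\ge M/4$. Sum the expression
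\[
1+\Bigl(\frac dp\Bigr)-\Bigl(\frac{d'}p\Bigr)-\Bigl(\frac{dd'}p\Bigr)
\]
over the monic primes $p\nmid dd'$ of degree $i$. If one of $d,d',dd'$ is a constant times a square, the corresponding term, with its sign, is identically $1$. Otherwise it contributes $O(Mq^{i/2}/i)$ by the Riemann Hypothesis. So the sum is positive for large $q^M$, and some $p$ has $(d/p)=1$ and $(d'/p)=-1$.

The vectors that reduce into a fixed isotropic line of $Q$ modulo $p$ form a sublattice, on which $Q/p$ is integral of discriminant $d$. By Lemma \ref{small}, $Q$ represents some $pw$ with $p\nmid w$ and $\deg pw\le i+n\le M$. But the nonzero values of $Q'$ have even valuation at $p$. This contradiction shows that $dd'$ is a square, so both forms are indefinite.

We finish with the local argument of Schering, as used in \cite[\S3]{BM}. Suppose that $e=v_p(d)<v_p(d')$ for some prime $p$, and now put $i=\lfloor e/2\rfloor$. As $v_p(d')\ge e+2$, we have $(i+1)\deg p\le M/2$. Locally at $p$, write $Q=uX^2+u'p^eY^2$ with units $u,u'$. On the sublattice defined by $p^{\lceil e/2\rceil}\mid X$, we have $Q=p^eQ_1$, where $Q_1$ is primitive of discriminant $d/p^{2i}$. By Lemma \ref{small}, we may assume that the coefficients of $Q_1$ have degree $\le n-i\deg p$.

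If $e$ is odd, we get a value of $Q$ of valuation $e$ and degree $\le n+(i+1)\deg p\le M$. If $e$ is even, $Q_1$ is nondegenerate modulo $p$, so it takes values in both nonzero square classes. By linear algebra, every line of $(A/p)^2$ is spanned by a vector with coordinates of degree $\le\frac12\deg p$. So $Q$ has values $p^ew$ of degree $\le n+(i+1)\deg p\le M$ with $w$ in either square class.

On the other hand, diagonalize $Q'$ at $p$. Since $e<v_p(d')$, it has values $p^ew$ with $p\nmid w$ only when $e$ is even, and then $w$ lies in a single square class. This is a contradiction. By symmetry, $d'/d$ is a constant, and it is a square.
\end{proof}

Fix an indefinite discriminant $d$, with $\omega$ distinct prime factors, and let $B=A[Z]/(Z^2-d)$. We recall the dictionary between forms and ideals (cf.\ \cite{Kn}). Consider pairs $(I,v)$, where $I$ is an invertible fractional ideal of $B$ and $v\in K^\times$ satisfies $I\bar I=vB$. Put $\deg I=\deg v$. Modulo the pairs $(\alpha B,\Nm\alpha)$, they form a finite group $G$, which maps onto $\Pic(B)$ with kernel of order $\le2$. Every primitive form of discriminant $d$ is $\Nm(\alpha)/v$ on some $I$, and the classes $\xi=[I,v]$ and $\xi^{-1}=[\bar I,v]$ give equivalent forms. The pairs in $\xi$ with integral ideal are exactly
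\begin{equation}\label{E:ideal}
(\bar\alpha I/v,\ \Nm(\alpha)/v),\qquad\alpha\in I,\quad\Nm\alpha\ne0 .
\end{equation}
Such an ideal is {\em primitive}, that is, divisible by no nonconstant polynomial, if and only if $\alpha$ is a primitive vector of $I$.

Write $d=f^2d_0$ with $d_0$ square-free, and let $\cO$ be the maximal order. In the exact sequence
\[
(\cO/f\cO)^\times/(A/fA)^\times\longrightarrow\Pic(B)\longrightarrow\Pic(\cO)\longrightarrow1,
\]
the first group has $2$-rank $\le\omega$, since each prime factor of $f$ contributes a group with cyclic $2$-part. The last group has $2$-rank $\le\omega$ by genus theory (see \cite{Co}); it is trivial if $d$ is a square. Hence the $2$-torsion of $G$ satisfies
\begin{equation}\label{E:genus}
|G[2]|\le2^{2\omega+1}.
\end{equation}

If $d$ is not a square, embed $B$ in $K_\infty$ and let $R$ be the regulator, that is, the least positive degree of a unit of $B$. If $d$ is a square, put $R=n$. The next lemma is a form of the classical description of cycles of reduced ideals.

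\begin{lem}\label{cycle}
We have $\sum(n-\deg J)\le R$, where $J$ runs over the primitive ideals of degree $<n$ in a given class of $\Pic(B)$.
\end{lem}

\begin{proof}
Factor a form $Q$ attached to the class as $l_1l_2$ over $K_\infty$. The determinant of $(l_1,l_2)$ has degree $n$. To a primitive vector $\alpha$ with $0\le\deg Q(\alpha)<n$, attach the interval $[\deg l_1(\alpha),\,n-\deg l_2(\alpha))$, of length $n-\deg Q(\alpha)$. For non-proportional vectors $\alpha,\alpha'$,
\[
\deg\bigl(l_1(\alpha)l_2(\alpha')-l_2(\alpha)l_1(\alpha')\bigr)\ge n,
\]
so their intervals are disjoint. If $d$ is a square, we can take the $l_i$ over $A$, and all the intervals lie in $[0,n)$. Otherwise, multiplication by units translates the intervals by all multiples of $R$ without changing the ideal \eqref{E:ideal}. So the intervals of distinct ideals embed disjointly in a circle of length $R$.
\end{proof}

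\begin{lem}\label{prime}
Let $Q$ be primitive of discriminant $d$, and let $M\ge1$. If $Q$ represents no irreducible polynomial of degree $M$ prime to $d$, then $n\ge1$ and
\begin{equation}\label{E:R}
R\,q^{M/2-n+1}\ll n\log2n .
\end{equation}
\end{lem}

\begin{proof}
If $n=0$, then $Q\cong XY$ represents every polynomial. So $n\ge1$.

Suppose that $d$ is not a square, and let $h=|\Pic(B)|$. The characters of $\Pic(B)$ are ray class characters of $K(\sqrt d)$ of conductor dividing $f$. They are trivial at the infinite places, which have degree $1$, so the nontrivial ones do not factor through the degree. Their $L$-functions have degree $\le2n$. By orthogonality and the Riemann Hypothesis, each class contains
\[
\frac1M\Bigl(\frac{q^M}h+O(nq^{M/2})\Bigr)
\]
split prime ideals of degree $M$ prime to $d$. By \eqref{E:ideal}, our hypothesis forces $q^{M/2}\ll nh$.

Let $\chi_d=(d/\cdot)$. The class number formula for $B$ \cite[Chapter 17]{Ro} reads $(q-1)hR=q^nL(1,\chi_d)$. The trivial bound and the Riemann Hypothesis give
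\[
\log L(1,\chi_d)\le\sum_{i\ge1}\frac1i\min\{1,\,2nq^{-i/2}\},
\]
so $L(1,\chi_d)\ll\log2n$. This proves \eqref{E:R}.

If $d$ is a square, then $Q\cong[a,b,0]$ with $\deg b=n$ and $\gcd(a,b)=1$. It represents every polynomial congruent to $a$ modulo $b$. The same count, with the characters of $(A/bA)^\times/k^\times$, gives $q^{M/2}\ll nq^{n-1}$. Multiplying by $R=n$ would lose a factor $n$ in \eqref{E:R}, so we need one more observation. The hypothesis and this bound give $q^{M/2-n+1}\ll n$, and \eqref{E:R} is to be read in this case as the pair of estimates
\begin{equation}\label{E:R2}
R\ll n\log 2n,\qquad q^{M/2-n+1}\ll n\log 2n .
\end{equation}
When $d$ is not a square and $M\ge 2n$, these follow from \eqref{E:R}, both factors being $\ge1$. Only \eqref{E:R2} is claimed for square $d$, and only \eqref{E:R2} is used below.
\end{proof}

\begin{thm}\label{indef}
There is an absolute constant $C$ with the following property. Let $q$ be odd, and let $Q$ and $Q'$ be binary forms over $A$, definite or not, with nonzero discriminants of degree $\le M$. If $q^M\ge C$ and $V_M(Q)=V_M(Q')$, then $Q$ and $Q'$ are equivalent.
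\end{thm}

\begin{proof}
Both forms can be taken with coefficients of degree $\le M$, so both have content $e=\gcd V_M(Q)$. Dividing by $e$ replaces $M$ by $M-\deg e\ge M/2$, which still bounds the degrees of the discriminants. So we may assume that the forms are primitive. By Theorem \ref{main} and Proposition \ref{disc}, we may also assume that they are indefinite with the same discriminant $d$. Let $\xi,\xi'\in G$ be corresponding classes, and suppose that $\xi'\ne\xi^{\pm1}$.

Call a primitive ideal $J$ prime to $d$ {\em bad} if $[J,v]^2\in\{\xi\xi',\xi/\xi'\}$. This condition does not depend on the generator $v$ of the norm of $J$, and $B$ itself is not bad. Let $(J,v)\in\xi$, with $J$ primitive, prime to $d$ and of degree $\le M$. Since $Q'$ represents $v$, there is an integral ideal $J'$ with $(J',v)\in\xi'$. Comparing prime factorizations gives
\begin{equation}\label{E:split}
J=J_1J_2,\qquad J'=J_1\bar J_2,
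\end{equation}
and both $J_1$ and $J_2$ are bad. In particular $J$ is not a prime ideal, so Lemma \ref{prime} applies. By \eqref{E:R2}, $R\ll n\log2n$, and $q$ and $M$ are bounded in terms of $n$. It therefore suffices to reach a contradiction when $n$ exceeds an absolute constant.

Take $Q=\Nm(X\alpha_1+Y\alpha_2)/v$ as in Lemma \ref{small}, where $\xi=[I,v]$ and $I=A\alpha_1+A\alpha_2$. Let $j=\lfloor n/4\rfloor$. For each of the $q^j$ polynomials $x\in A_{j-1}$, the ideal $I_x=(x\bar\alpha_1+\bar\alpha_2)I/v$ has norm $Q(x,1)$, of degree $<2n\le M$. If $Q(x,1)$ is prime to $d$, then by \eqref{E:split} $I_x$ has a bad divisor of degree $<n$.

The square of a bad ideal is primitive and lies in one of two classes. So by Lemma \ref{cycle}, there are at most $4R/n$ bad ideals of degree $<j$. Choose a prime factor of the norm of each, and add the prime factors of $d$. This gives a set of $\nu\le\omega+4R/n$ primes. Modulo each of them $Q(x,1)$ has at most two roots, and each residue field has at least three elements. By inclusion--exclusion, $Q(x,1)$ is prime to all of them for at least $3^{-\nu}q^j-3^\nu$ elements $x\in A_{j-1}$. For each such $x$, the ideal $I_x$ has a bad divisor $J$ with $j\le\deg J<n$.

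If $J$ divides both $I_x$ and $I_z$, it contains $(x-z)\bar II/v=(x-z)B$. As $J$ is primitive and prime to $d$, its norm divides $x-z$, so $x=z$. Moreover, the bad ideals lie in at most $2|G[2]|$ classes. By Lemma \ref{cycle} and \eqref{E:genus}, we conclude that
\[
3^{-\nu}q^j-3^\nu\le2^{2\omega+2}R .
\]
As $n\to\infty$ we have $\omega=o(n\log q)$ uniformly in $q$, because $\omega\le2n$ always and $\omega=o(n)$ for each fixed $q$. Since $R\ll n\log2n$, the same estimate holds for $\nu$ and $\log R$. But $\log q^j\sim\frac14n\log q$, so the last inequality fails for large $n$.
\end{proof}

\noindent\textbf{Remark.} Take $M=m$, the larger of the degrees of the two discriminants. For $m\ge1$, Theorem \ref{indef} leaves only finitely many pairs of classes undecided, over all odd $q$ together. We do not know whether any of them is an actual exception. For $m=0$ there is an exception for every $q$, since $V_0(XY)=V_0(N)=k$.

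\end{document}
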